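\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Stable Sturmian ground states and non-periodic Gibbs states in classical lattice-gas models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study one-dimensional lattice gases in which two particles at distance $r$ have energy $r^{-\alpha}$ if this distance is forbidden in a given Sturmian system, and zero energy otherwise. For every irrational density, the Sturmian ground state is stable against all small finite-range perturbations if and only if $\alpha\le 2$. In this range the auxiliary many-body term of the known construction can be replaced by a chemical potential. For $1<\alpha\le 8/5$ the order survives at low positive temperatures: there are uncountably many non-periodic extremal Gibbs states, each close to a Sturmian sequence, and no periodic extremal ones.
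\end{abstract}

\section{Introduction}

A microscopic model of a quasicrystal should have non-periodic ground states, and their order should withstand both small changes of the interaction and thermal motion. In one dimension even the first requirement calls for interactions of infinite range. Convex repulsive pair interactions have Sturmian ground states, but an arbitrarily small change of the chemical potential destroys them \cite{BB}.

Van Enter, Koivusalo and Mi\k{e}kisz \cite{EKM} obtained Sturmian ground states from non-frustrated Hamiltonians. These penalize pairs of particles at forbidden distances, and one additional finite-range term penalizes long runs of empty sites. They asked whether such ground states can be stable, at zero or at positive temperature.

For couplings $r^{-\alpha}$ and badly approximable densities, G{\l}odkowski and Mi\k{e}kisz proved instability when $\alpha>3$ and conjectured stability for small $\alpha$ \cite{GM1}. They proved stability against two special families of competitors \cite{GM2}. One consists of periodic repetitions of Sturmian words ($\alpha\le3/2$, badly approximable density below $1/4$), the other of certain Sturmian sequences of nearby densities ($\alpha\le2$). Stability against a chemical potential, for even one $\alpha>1$, is Open Problem 2 in the recent survey \cite{M26}.

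Here we settle the zero-temperature problem for every irrational density. The ground state is stable against all small finite-range perturbations if the couplings at forbidden distances are at least a constant times $r^{-2}$. It is unstable if they are $o(r^{-2})$. In the stable case we also obtain Hamiltonians with one- and two-body terms only. We then show that for $1<\alpha\le8/5$ the same Hamiltonians, and their small perturbations, have Sturmian long-range order at all sufficiently low temperatures. This is impossible for $\alpha>2$. We do not decide the positive-temperature question for $8/5<\alpha\le2$.

Section 2 describes configurations with few forbidden pairs. It also corrects the characterization in \cite{EKM}, which needs a different finite-range term at densities between $4/9$ and $1/2$. In Section 3 we bound deviations of pattern frequencies by the energy. Ground states are treated in Section 4 and Gibbs states in Section 5. Section 6 is a discussion.

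\section{Sturmian sequences and forbidden distances}

Let $\Omega=\{0,1\}^\Z$, with the shift $(\tau x)_i=x_{i+1}$. A $1$ is called a particle. For $t\in\T=\mathbb R/\Z$ we denote by $\{t\}\in[0,1)$ and $\langle t\rangle\in(-1/2,1/2]$ its representatives, and put $\|t\|=|\langle t\rangle|$. A function on $\Omega$ has {\bf range} $R$ if it depends only on $x_0,\dots,x_{R-1}$.

Throughout, $\theta\in(0,1/2)$ is a fixed irrational number. Larger densities are obtained by exchanging the two symbols. For $\psi\in\T$ let $x^\psi_i=1$ if $\{\psi+i\theta\}\ge1-\theta$, and $x^\psi_i=0$ otherwise. Then
\begin{equation}\label{count}
\sum_{a\le i<b}x^\psi_i=\theta(b-a)+\{\psi+a\theta\}-\{\psi+b\theta\}.
\end{equation}
The closure $\cS$ of the set of these sequences is the {\bf Sturmian system}. Their finite subwords are called {\bf Sturmian words}. We use the following standard facts \cite{Fogg}. The system $\cS$ is minimal and has a unique invariant measure $\mu_\theta$. There are $n+1$ Sturmian words of length $n$. Consecutive particles are at distance $d$ or $d+1$, where $d=\lfloor1/\theta\rfloor\ge2$. Finally, the points $i\theta$, with $i$ in a long interval, are equidistributed, uniformly over arcs and over positions of the interval.

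\begin{definition}
For $r\in\Z$ put $f(r)=1$ if $\|r\theta\|\ge\theta$, and $f(r)=0$ otherwise. A distance $r\ge1$ is {\bf forbidden} if $f(r)=1$. Two particles at such a distance form a {\bf forbidden pair}.
\end{definition}

These are exactly the distances which do not occur between particles in $\cS$, as noted in \cite{GM1}. The function $f$ is even, $f(0)=0$ and $f(1)=1$.

\begin{lemma}\label{arcs}
Let $A\subset\T$ be non-empty and closed, with $\|t-t'\|\le\theta$ for all $t,t'\in A$. Then either $A$ lies in a closed arc of length $\theta$, or $A$ is covered by at most $1/(1-2\theta)$ closed arcs of total length at most $3\theta-1$.
\end{lemma}

\begin{proof}
Put $\epsilon=1/2-\theta$ and let $A'$ be the open $\epsilon/2$-neighborhood of $A$. It is disjoint from $A'+1/2$, so its measure is at most $1/2$. It consists of $n\le1/(2\epsilon)$ arcs, each of length at least $\epsilon$. Shortening them by $\epsilon/2$ at both ends, we cover $A$ by closed arcs of total length at most $1/2-n\epsilon$. For $n\ge3$ this is at most $3\theta-1$.

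If $n\le2$, then $A'$ lies in a half-circle, because a second component must lie in one of the two gaps between the first component and its antipode. Hence $A$ lies in a closed arc of length $1/2-\epsilon=\theta$.
\end{proof}

\begin{lemma}\label{rigid}
For every $\eta>0$ there are $\kappa\in(0,\theta)$ and $L_*$ with the following property. Let $I$ be an interval of $L\ge L_*$ sites in which $x$ has at least $(\theta-\kappa)L$ particles.
\begin{itemize}
\item[(a)] If $I$ contains at most $\kappa L^2$ forbidden pairs, then $x$ differs from some $x^\psi$ at no more than $\eta L$ sites of $I$.
\item[(b)] If $I$ contains no forbidden pair, then $x\le x^\psi$ on $I$ for some $\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise there is a sequence of counterexamples with $L\to\infty$ and $\kappa\to0$. Along a subsequence, the measures $L^{-1}\sum_{i\in I}x_i\delta_{i\theta}$ converge weakly to a measure $\nu$ of mass at least $\theta$, dominated by the Lebesgue measure. The open set $\{\|t-t'\|>\theta\}$ is $\nu\times\nu$-null, so Lemma \ref{arcs} applies to the support of $\nu$. This support has measure at least $\theta>3\theta-1$. Hence $\nu$ is the Lebesgue measure on an arc of length $\theta$. Let $x^\psi$ be the sequence defined by that arc. The numbers of particles in $I$ of $x$, of $x^\psi$, and common to both, are all $(\theta+o(1))L$. This is a contradiction.

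(b) Take $\kappa<1-2\theta$ and apply Lemma \ref{arcs} to $\{i\theta:i\in I,\ x_i=1\}$. Its second alternative allows only $(3\theta-1+o(1))L$ particles, so the first one holds. The set is finite and its distances are smaller than $\theta$, so it lies in an arc of length smaller than $\theta$.
\end{proof}

\begin{definition}
A finite-range function $U\ge0$ is a {\bf completion} if $\cS$ is exactly the set of configurations $x$ which have no forbidden pair and satisfy $U(\tau^ix)=0$ for all $i$.
\end{definition}

\begin{theorem}\label{completion}
For all large $m$, the indicator that $x_0\dots x_{m-1}$ is not Sturmian is a completion. The indicator of $d+1$ consecutive $0$'s is a completion if and only if $\theta<4/9$.
\end{theorem}

\begin{proof}
Suppose that $x$ has no forbidden pair, no $d+1$ consecutive $0$'s, and lower density greater than $3\theta-1$. By Lemma \ref{arcs} and equidistribution, $\{i\theta:x_i=1\}$ lies in a closed arc of length $\theta$. It cannot contain both endpoints. Half-open arcs of either kind define elements of $\cS$, so $x\le y$ for some $y\in\cS$. Removing a particle from $y$ creates at least $2d-1\ge d+1$ consecutive $0$'s. Thus $x=y$.

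If all words of length $m\ge d+1$ in $x$ are Sturmian, then its lower density is at least $\theta-1/m$. This exceeds $3\theta-1$ for large $m$, which proves the first claim. The absence of $d+1$ consecutive $0$'s gives lower density at least $1/(d+1)$, which exceeds $3\theta-1$ when $\theta<4/9$.

Now let $\theta>4/9$ and put $\theta'=3\theta-1\in(1/3,\theta)$. If $r$ is forbidden, then $\|r\theta-1/2\|\le1/2-\theta$. Multiplication by $3$ gives $\|r\theta'-1/2\|\le1/2-\theta'$. So Sturmian sequences of density $\theta'$ contain no pair forbidden for $\theta$. They do not contain $000$ either, and here $d=2$.
\end{proof}

The term used in \cite[Theorem 4.1]{EKM} is therefore sufficient for $\theta<4/9$, which includes the Fibonacci case, but not for $4/9<\theta<1/2$. The existence statement \cite[Theorem 5.2]{EKM} remains true for every $\theta$, with the first completion above.

\section{Pattern frequencies and energy}

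Let $\mu$ be a translation-invariant probability measure on $\Omega$, with expectation $\E$. We write
\[
\rho=\E x_0,\qquad c(r)=\E x_0x_r,\qquad g(r)=f(r)c(r),\qquad \cE=\sum_{r\ge1}\frac{g(r)}{r^2}.
\]
Let $b_L$ be the probability that $x_0\dots x_{L-1}$ is not Sturmian. Constants never depend on $\mu$ and may change from line to line.

\begin{theorem}\label{winding}
For every sufficiently large $L$ there is $C_L$ such that
\begin{align}
L(\rho-\theta)+b_{L-2}&\le C_L\,\cE,\label{w1}\\
|\rho-\theta|&\le C_L(\cE+b_{2L}).\label{w2}
\end{align}
\end{theorem}

The idea is that a change of density forces the local value of $\psi$ to wind around the circle, and each turn costs a fixed amount of energy. The bound on the winding is a stationary lattice analogue of the degree estimate of Bourgain, Brezis and Nguyen \cite{BBN}.

\begin{proof}
Put $\eta=\theta/100$ and take $\kappa,L_*$ from Lemma \ref{rigid}. Let $L\ge L_*$ be so large that $\kappa L/2\ge4+6/\kappa$, and that on intervals of length at least $L$ the frequency of visits of $i\theta$ to any arc is within $\eta$ of its length.

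\medskip\noindent{\it Step 1: local phases.}
For each word $w=w_0\dots w_{\ell-1}$ fix $\phi(w)\in\T$ which maximizes $\sum_{i=0}^{\ell-1}w_ix_i^\phi$ and, among the maximizers, minimizes $\sum_{i=0}^{\ell-1}x_i^\phi$. For $I=[a,a+\ell)$ put $\phi(I)=\phi(x_a\dots x_{a+\ell-1})-a\theta$.

Suppose that $\ell\ge L$ and that $x$ differs from $x^\psi$ at no more than $4\eta\ell$ sites of $I$. By maximality, $\sum_Ix_i^{\phi(I)}x^\psi_i\ge\sum_Ix^\psi_i-8\eta\ell$. The sites with $x^\psi_i=1$ and $x_i^{\phi(I)}=0$ correspond to an arc of length $\min(\|\phi(I)-\psi\|,\theta)$. This length is thus at most $9\eta$, and so
\begin{equation}\label{close}
\|\phi(I)-\psi\|\le\theta/10 .
\end{equation}

\noindent{\it Step 2: the winding rate.}
Call an interval of length $L$ {\it sparse} if it has fewer than $(\theta-\kappa/2)L$ particles, and let $p_*$ be the probability of this. Put $L_j=2^jL$. Let $G_j$ be the event that $[0,4L_j)$ contains at least $4(\theta-\kappa)L_j$ particles and at most $\kappa(4L_j)^2$ forbidden pairs. The first condition holds if at most a fraction $\kappa/2$ of the $2^{j+2}$ consecutive blocks of length $L$ are sparse. Markov's inequality gives
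\begin{equation}\label{Gj}
\mu(G_j^c)\le\frac{2p_*}{\kappa}+\frac1{4\kappa L_j}\sum_{1\le r<4L_j}g(r).
\end{equation}
Divide $[0,4L_j)$ into consecutive intervals $I_0,I_1,I_2,I_3$ of length $L_j$, and put $K_0=I_0\cup I_1$, $K_1=I_2\cup I_3$. Define $\omega_j=L_j^{-1}\E\langle\phi(I_1)-\phi(I_0)\rangle$ and
\begin{align*}
n_j={}&\langle\phi(I_1)-\phi(I_0)\rangle+\langle\phi(I_2)-\phi(I_1)\rangle+\langle\phi(K_1)-\phi(I_2)\rangle\\
&-\langle\phi(K_1)-\phi(K_0)\rangle-\langle\phi(K_0)-\phi(I_0)\rangle .
\end{align*}
This is an integer with $|n_j|\le2$. On $G_j$, Lemma \ref{rigid}(a) and \eqref{close} bound each of the five terms by $\theta/5$, so $n_j=0$. The third and fifth brackets have the same distribution, hence $\E n_j=2L_j(\omega_j-\omega_{j+1})$. It follows that $|\omega_j-\omega_{j+1}|\le\mu(G_j^c)/L_j$. We sum over $j$, using $\omega_j\to0$ and $\sum_{j:\,4L_j>r}L_j^{-2}\le Cr^{-2}$. This gives
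\begin{equation}\label{omega}
L|\omega_0|\le4p_*/\kappa+C_L\cE .
\end{equation}

\noindent{\it Step 3: winding and density.}
Let $I=[0,L)$ and $I'=[L,2L)$ have phases $\phi$ and $\phi'$. Put $N=\sum_Ix_i$, $N^*=\sum_Ix^\phi_i$ and
\[
\iota=\{\phi'+L\theta\}-\{\phi+L\theta\}-\langle\phi'-\phi\rangle\in\{-1,0,1\}.
\]
Since $\phi'+L\theta$ has the same distribution as $\phi$, formula \eqref{count} yields
\begin{equation}\label{balance}
L(\rho-\theta)=L\omega_0+\E(N-N^*+\iota).
\end{equation}
If $\|\phi-\phi'\|\le\theta/5$ and $\iota\ne0$, then $\phi+L\theta$ and $\phi'+L\theta$ lie within $\theta/5$ of $0$, on opposite sides of the jump of $\{\cdot\}$. In this situation
\begin{equation}\label{iota}
x^\phi_{L-1}=x^{\phi'}_L=1\ \text{ if }\iota=1,\qquad x^\phi_{L-1}=x^{\phi'}_L=0\ \text{ if }\iota=-1 .
\end{equation}

Suppose that $x=x^\psi$ on $[0,2L)$. By the choice of the phases, $x=x^\phi$ on $I$ and $x=x^{\phi'}$ on $I'$, so $N=N^*$. If $\iota\neq0$, then \eqref{close} and \eqref{iota} give $x_{L-1}=x_L$ and $\|\psi+L\theta\|<\theta$. But the last inequality implies $x_{L-1}+x_L=1$. So $\iota=0$. The expectation in \eqref{balance} is therefore at most $(L+1)b_{2L}$ in absolute value. Also $p_*\le b_{2L}$, by \eqref{count}. Together with \eqref{omega} this proves \eqref{w2}.

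To prove \eqref{w1}, mark vacancies by $v_i=x^\phi_i(1-x_i)$ for $i\in I$, and $v_L=x^{\phi'}_L(1-x_L)$. Let $F$ be the event that $[0,2L)$ contains a forbidden pair. Then $\mu(F)\le C_L\cE$. On $G_0\setminus F$ we have $\iota\le v_{L-1}+v_L$, by \eqref{iota} and because the distance $1$ is forbidden. Since $\E v_L=\E v_0$, inequality \eqref{Gj} gives
\[
\E(N-N^*+\iota)\le\E Y+2p_*/\kappa+C_L\cE,\qquad\text{where } Y=N-N^*+v_0+v_{L-1}.
\]
If $I$ is sparse, then $Y\le3-\kappa L/2\le-1-6/\kappa$. If $I$ is not sparse and $F$ does not occur, then $x\le x^\phi$ on $I$, by Lemma \ref{rigid}(b) and maximality. In this case $Y=-\sum_{i=1}^{L-2}v_i\le0$, and $Y\le-1$ unless $x_1\dots x_{L-2}$ is Sturmian. In all cases $Y\le L+2$. Hence
\[
\E Y\le-b_{L-2}-6p_*/\kappa+C_L\cE .
\]
Insert these bounds and \eqref{omega} into \eqref{balance}. The terms with $p_*$ cancel, and \eqref{w1} follows.
\end{proof}

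The density controls all other frequencies.

\begin{lemma}\label{rauzy}
For every $R\ge2$ there is $C_R$ such that every $W$ of range $R$ satisfies
\[
|\mu(W)-\mu_\theta(W)|\le C_R\|W\|_\infty\,(b_R+|\rho-\theta|).
\]
\end{lemma}

\begin{proof}
Consider the Rauzy graph. Its $R$ vertices are the Sturmian words of length $R-1$. Each of the $R+1$ Sturmian words of length $R$ is an edge from its prefix to its suffix. The graph is strongly connected, so its flows with zero divergence form a space of dimension two.

To a vector $(u_w)$ indexed by the edges we assign its divergence, its mass $\sum u_w$ and its density $\sum w_0u_w$. The frequencies of $\mu_\theta$ form a flow of mass $1$ and irrational density. A directed cycle gives a flow of mass $1$ and rational density. Thus mass and density are independent functionals on flows, and our linear map is injective. For $u_w=\mu(w)-\mu_\theta(w)$, all coordinates of the image are bounded by $b_R+|\rho-\theta|$. This bounds $(u_w)$, and the remaining words have total probability $b_R$.
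\end{proof}

\section{Stability of Sturmian ground states}

Let $J(r)\ge0$ be summable and vanish at all distances which are not forbidden. For a finite-range function $V$ we consider the Hamiltonian and the energy density
\[
H_{J,V}(x)=\sum_{i<j}J(j-i)x_ix_j+\sum_iV(\tau^ix),\qquad e_{J,V}(\mu)=\sum_{r\ge1}J(r)c(r)+\mu(V).
\]
A {\bf ground-state measure} is a translation-invariant minimizer of $e_{J,V}$. If $V$ is a completion, the Hamiltonian is non-frustrated. If $V=-\lambda x_0$, it has only pair interactions and a chemical potential.

\begin{theorem}\label{ground}
Let $\theta\in(0,1/2)$ be any irrational number.
\begin{itemize}
\item[(i)] Suppose that $J(r)\ge J_0r^{-2}$ at all forbidden distances, with $J_0>0$. There is $\lambda_0>0$ with the following property. Let $V$ be a completion, or let $V=-\lambda x_0$ with $0<\lambda<\lambda_0$. Then for every $R$ there is $\varepsilon_R>0$ such that $\mu_\theta$ is the unique ground-state measure of $H_{J,V+W}$ for all $W$ of range $R$ with $\|W\|_\infty\le\varepsilon_R$.
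\item[(ii)] Suppose that $J(r)=o(r^{-2})$, and let $V$ be a completion or zero. Then $\mu_\theta$ is not a ground-state measure of $H_{J,V-\lambda x_0}$ for any $\lambda\ne0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Put $D=e_{J,V}(\mu)-e_{J,V}(\mu_\theta)$. We claim that for every $R$
\begin{equation}\label{coercive}
\cE+|\rho-\theta|+b_R\le C_RD .
\end{equation}
Let $V$ be a completion, so that $D\ge J_0\cE+\mu(V)$. By compactness there is $R'$ such that whenever $x_0\dots x_{R-1}$ is not Sturmian, either $[-R',R']$ contains a forbidden pair or $V(\tau^ix)>0$ for some $|i|\le R'$. Hence $b_R\le C_RD$ for every $R$, and \eqref{w2} gives \eqref{coercive}.

Now let $V=-\lambda x_0$, so that $D\ge J_0\cE-\lambda(\rho-\theta)$. By \eqref{w1} with one fixed $L$, we have $\rho-\theta\le C_0\cE$. Put $\lambda_0=J_0/C_0$. If $\rho\ge\theta$, then $D\ge(J_0-\lambda C_0)\cE$. If $\rho<\theta$, then $D\ge J_0\cE+\lambda|\rho-\theta|$. In both cases $\cE+|\rho-\theta|\le CD$. Using \eqref{w1} again, with $L\ge R+2$, we get \eqref{coercive}.

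By \eqref{coercive}, $D>0$ unless $\mu=\mu_\theta$. By Lemma \ref{rauzy}, $|\mu(W)-\mu_\theta(W)|\le D/2$ if $\varepsilon_R$ is small enough. This proves (i).

(ii) Let $p/q<1/2$ be a continued-fraction convergent of $\theta$, and put $\Delta=\theta-p/q$, so $|\Delta|<q^{-2}$. Let $\mu$ be the invariant measure on the orbit of the periodic sequence $\lfloor(i+1)p/q\rfloor-\lfloor ip/q\rfloor$. The set of words of length $m$ is determined by the cyclic order of $0,-\theta,\dots,-m\theta$, which does not change if $\theta$ is replaced by a nearby number. So $\mu(V)=0$ for large $q$.

Here $c(r)=\max(0,\,p/q-\|rp/q\|)$. This is a multiple of $1/q$, and each positive value is taken at most twice per period. If $r\in[M,2M)$ is forbidden, then $c(r)\le y:=\min(1,2M|\Delta|)$. Thus $\sum_{M\le r<2M}g(r)$ vanishes for $M<q/2$. For $M\ge q/2$ it is at most $(M/q+1)\,2qy^2\le6My^2$. Summing over $M=2^k$, we obtain
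\[
\sum_rJ(r)c(r)\le6\sup_{r\ge q/2}r^2J(r)\,\sum_{k\ge0}2^{-k}\min(1,2^{k+1}|\Delta|)^2=o(|\Delta|).
\]
The energy density of $\mu$ minus that of $\mu_\theta$ is therefore $\lambda\Delta+o(|\Delta|)$. The sign of $\Delta$ alternates along the convergents, so this is negative for some of them.
\end{proof}

For $J(r)=f(r)r^{-\alpha}$, $\alpha>1$, stability therefore holds exactly when $\alpha\le2$. Limit points of the empirical measures of any configuration are translation invariant. So in case (i) no configuration at all has a lower energy density than the Sturmian ones, which is the notion of stability in \cite{GM2}. This proves the conjecture of \cite{GM1} and solves Open Problem 2 of \cite{M26}. In the purely two-body model, the ground-state density has a plateau at an irrational value. In the convex models of \cite{BB}, plateaus occur only at rational densities.

\section{Non-periodic Gibbs states}

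In this section $J(r)=f(r)r^{-\alpha}$ with $1<\alpha<2$, and $s=2-\alpha$. We use the following facts about summable interactions \cite[Chapters 7, 14, 15]{Geo}. Translation-invariant Gibbs states at inverse temperature $\beta$ exist, and they are the minimizers of $e(\mu)-h(\mu)/\beta$, where $h$ is the entropy per site. Their ergodic components are again Gibbs states. Every Gibbs state is a mixture of extremal ones, and these are trivial on the tail $\sigma$-algebra.

Let
\[
\hat x=\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}x_je^{2\pi\mathrm ij\theta},\qquad m_0=\int_{-\theta}^0e^{2\pi\mathrm it}\,dt\ne0 .
\]
When $\hat x$ exists and is not zero, we define the {\bf phase} $\psi(x)\in\T$ by $e^{2\pi\mathrm i\psi(x)}\hat x/m_0>0$. It is tail measurable, $\psi(\tau x)=\psi(x)+\theta$, and the phase of $x^\psi$ is $\psi$.

\begin{theorem}\label{gibbs}
Let $\theta\in(0,1/2)$ be irrational, let $1<\alpha\le8/5$, and let $V$ be as in Theorem \ref{ground}(i). For every $\eta>0$ there are $\beta_0,\varepsilon>0$ with the following property. Let $\beta\ge\beta_0$, and let $W$ have any finite range $R$, with $R\|W\|_\infty\le\varepsilon$. Then in every translation-invariant Gibbs state of $H_{J,V+W}$, almost surely $\psi(x)$ is defined and
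\begin{equation}\label{near}
\lim_{n\to\infty}\frac1n\,\#\{0\le i<n:\ x_i\ne x_i^{\psi(x)}\}\le\eta .
\end{equation}
For Lebesgue-almost every $\psi$ there is an extremal Gibbs state in which $\psi(x)=\psi$ and \eqref{near} hold almost surely. No extremal Gibbs state is periodic.
\end{theorem}

A bound on the energy shows only that forbidden pairs are rare at bounded distances. To reach large distances, we compare a Gibbs state with a periodic repetition of blocks of length $N$. Integrated over all scales $N$, the resulting inequalities telescope.

From now on $\beta\ge1$, $R\|W\|_\infty\le1$, and $\mu$ is a translation-invariant Gibbs state of $H_{J,V+W}$. Constants depend only on $\theta$, $\alpha$ and $V$. We begin with a known decorrelation lemma, see \cite{Mon,BRS}, and include its proof.

\begin{lemma}\label{pin}
For all integers $N,T\ge1$ there is $Q\subset[0,N)$ with $|Q|\le T$ and
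\[
\sum_{0\le i,j<N}\E\big[\Cov(x_i,x_j\mid x_Q)^2\big]\le N^2/T .
\]
\end{lemma}

\begin{proof}
The sum $\sum_j\E\Var(x_j\mid x_Q)$ lies in $[0,N]$. Adding a site $i$ to $Q$ lowers it by at least $\sum_j\E[\Cov(x_i,x_j\mid x_Q)^2]$, by the law of total variance and the Cauchy--Schwarz inequality. If the claim were false, we could start from the empty set and lower the sum $T$ times by more than $N/T$.
\end{proof}

For $n\ge1$ and $|u|<1$ put $k_n(u)=(1-|u|)(n+u)^{-\alpha}$. For $0<\delta\le1$,
\begin{equation}\label{kn}
\text{the supremum and the variation of $k_n$ on $[-1+\delta,1)$ are at most $Cn^{-\alpha}\delta^{1-\alpha}$.}
\end{equation}
Define
\begin{align*}
P(N)&=\frac1N\sum_{n\ge1}\sum_{|t|<N}k_n(t/N)\,[g(nN+t)-g(t)],\\
M_n(N)&=\frac1N\sum_{|t|<N}k_n(t/N)\,[f(nN+t)-f(t)]\,c(t).
\end{align*}

\begin{lemma}\label{period}
For all $N\ge2$ we have $P(N)\le\sum_{n\ge1}M_n(N)+CN^{-s^2/4}$.
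\end{lemma}

\begin{proof}
Take $Q$ from Lemma \ref{pin} with $T=\lceil N^{s/2}\rceil$. We construct an invariant measure $\mu'$ as follows. Sample $x_Q$ once from $\mu$. Fill all blocks $[nN,(n+1)N)$, $n\in\Z$, independently, each with the conditional distribution of $x_0\dots x_{N-1}$ given this value of $x_Q$. Then shift by a uniformly chosen element of $\{0,\dots,N-1\}$.

Let $\mathsf H$ denote the Shannon entropy under $\mu$. Since $h$ is affine,
\[
Nh(\mu')=\mathsf H(x_0\dots x_{N-1}\mid x_Q)\ge\mathsf H(x_0\dots x_{N-1})-T\log2\ge Nh(\mu)-T .
\]
By the variational principle, $e_{J,V+W}(\mu)-e_{J,V+W}(\mu')\le T/N$.

Each single block has the same distribution as under $\mu$. So the finite-range terms contribute $O(1/N)$ to this difference, and pairs within a block contribute nothing. With $\Gamma_{ij}=\E\Cov(x_i,x_j\mid x_Q)$, the remaining pairs contribute
\[
\frac1N\sum_{n\ge1}\sum_{0\le i,j<N}J(nN+j-i)\,\big[c(nN+j-i)-c(j-i)+\Gamma_{ij}\big].
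\]
Without the terms $\Gamma_{ij}$, this equals $N^{1-\alpha}\big(P(N)-\sum_nM_n(N)\big)$.

We have $\sum_nJ(nN+j-i)\le Cr^{-\alpha}$, where $r=N+j-i$, and each $r\ge1$ comes from at most $r$ pairs $(i,j)$. Put $\ell=NT^{-1/2}$. For $r\le\ell$ we use $|\Gamma_{ij}|\le1$, and for $r>\ell$ the Cauchy--Schwarz inequality. This gives
\[
\sum_{n,i,j}J(nN+j-i)|\Gamma_{ij}|\le C\ell^s+C\ell^{1-\alpha}NT^{-1/2}=2C\ell^s .
\]
Altogether $P(N)-\sum_nM_n(N)\le CN^{-s}(T+\ell^s)\le CN^{-s^2/4}$.
\end{proof}

Extend $g$ to real arguments by rounding to the nearest integer. For real $L\ge1$ put
\[
A(L)=\sum_{n\ge1}\int_{-1}^1k_n(u)\,[g(L(n+u))-g(Lu)]\,du .
\]
The next lemma contains all the arithmetic of the proof.

\begin{lemma}\label{scales}
As $L_0\to\infty$, the integral $\int_{L_0}^\infty\max(A(L),0)\,dL/L$ tends to $0$, uniformly in $\beta$, $W$ and $\mu$.
\end{lemma}

\begin{proof}
{\it Step 1: discretization.} Let $L\le N\le2L$ and $\vartheta=(N-L+1)/L\le1/100$. We claim that
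\begin{equation}\label{disc}
|A(L)-P(N)|\le C\vartheta^s .
\end{equation}
Since $g$ is even and $g(0)=0$, we have $A(L)=\int_0^\infty K(y)g(Ly)\,dy$ and $P(N)=N^{-1}\sum_{r\ge1}K(r/N)g(r)$, where
\[
K(y)=\min(y,1)\,y^{-\alpha}-\mathbf 1_{y<1}\sum_{n\ge1}[k_n(y)+k_n(-y)].
\]
Thus $P(N)=(L/N)\int_{1/(2L)}^\infty K(y')g(Ly)\,dy$, where $Ny'$ is the integer nearest to $Ly$. Note that $|y'-y|\le\vartheta(y+1)$ and $|L/N-1|\le\vartheta$.

Let $z>0$ be the distance from $y$ to $\{0,1\}$. For $y\le2$ we have $|K(y)|\le Cz^{1-\alpha}$ and $|K'(y)|\le Cz^{-\alpha}$, while $K(y)=y^{-\alpha}$ for $y\ge1$. The region $z<10\vartheta$ contributes $O(\vartheta^s)$ to each of the two integrals. On its complement $|y'-y|\le z/2$, and the mean value theorem bounds the integral of $|K(y')-K(y)|$ by $C\vartheta\cdot\vartheta^{1-\alpha}$. This proves \eqref{disc}. With Lemma \ref{period} we get
\begin{equation}\label{Abound}
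A(L)\le C\vartheta^s+CL^{-s^2/4}+\sum_{n\ge1}|M_n(N)| .
\end{equation}

\noindent{\it Step 2: a first bound on $M_n$.} Let $p_k/q_k$ be the convergents of $\theta$. They satisfy $|q_k\theta-p_k|<1/q_{k+1}$ and $q_{k+2}\ge2q_k$. Any $q_j$ consecutive multiples of $\theta$ are obtained from $q_j$ equally spaced points by moving each point less than $1/q_j$. Hence they are $2/q_j$-dense, and an arc of length $\ell$ contains at most $q_j\ell+3$ of them.

If $f(nN+t)\ne f(t)$, then $t\theta$ lies within $n\|N\theta\|$ of $\theta$ or $-\theta$. When $q_j\le N$, this happens for at most $C\zeta N$ values $|t|<N$, where $\zeta=\min(1,\,n\|N\theta\|+1/q_j)$. By \eqref{kn}, $|M_n(N)|\le Cn^{-\alpha}\zeta^s$. Put $a=\min(s,(\alpha-1)/2)$, so that $\sum_nn^{a-\alpha}<\infty$. Then
\begin{equation}\label{crude}
|M_n(N)|\le Cn^{-\alpha}\big(n\|N\theta\|+1/q_j\big)^a .
\end{equation}

We now choose $N$ for each $L\in[q_k,q_{k+1})$, with $k$ large. It suffices to show that the right side of \eqref{Abound}, integrated against $dL/L$ over this interval, is exponentially small in $k$. This is clear for terms which are negative powers of $L$.

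\medskip\noindent{\it Step 3: the range $L<2^kq_k$.} Put $j=\lfloor k/2\rfloor$. Among the first $q_j$ integers $N\ge L$ choose one with $\|N\theta\|\le2/q_j$. Then $\vartheta\le2q_j/q_k$, and $\sum_n|M_n(N)|\le Cq_j^{-a}$ by \eqref{crude}. Both bounds are exponentially small in $k$, and the range has logarithmic length at most $k$.

\medskip\noindent{\it Step 4: the range $2^kq_k\le L<q_{k+1}$.} (For badly approximable $\theta$ this range is empty when $k$ is large.) Write $p/q=p_k/q_k$, $q'=q_{k+1}$ and $\Delta=\theta-p/q$. Take $N=mq$ with $m=\lceil L/q\rceil$. Then $\vartheta\le2q/L$, so $\vartheta^s$ has integral $O(2^{-ks})$. Moreover $\|N\theta\|\le N/(qq')$. Put $n_0=q'/(2N)$. By \eqref{crude} with $j=k$,
\[
\sum_{n>n_0}|M_n(N)|\le C\big(N/(qq')\big)^a ,
\]
which has integral $O(q^{-a})$.

Let $n\le n_0$. All arguments $r$ of $f$ in $M_n(N)$ then satisfy $|r|+1\le q'$. For these $r$, the number $\|r\theta\|-\theta$ differs by less than $1/q$ from $\|rp/q\|-p/q$. The latter is a non-zero multiple of $1/q$ unless $r\equiv\pm1\pmod q$. So outside these two classes $f(r)$ depends only on $r$ modulo $q$. For $r=\pm1+lq$ we have $\|r\theta\|=\theta\pm lq\Delta$, so $f(r)=1$ exactly when $\pm l\Delta\ge0$.

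Consequently $f(nN+t)-f(t)=\pm\sgn\Delta$ for $t=\pm1-lq$ with $1\le l<m$. The difference vanishes for all other $t$, except possibly $t=\pm1$ and $t=1-N$. We discard these three terms and replace $k_n((\pm1-lq)/N)$ by $k_n(-l/m)$. By \eqref{kn} with $\delta=1/N$,
\[
M_n(N)=\frac{\sgn\Delta}{N}\sum_{l=1}^{m-1}k_n(-l/m)\,[c(lq-1)-c(lq+1)]+O(n^{-\alpha}N^{-s}).
\]
The sequence $c$ is even and positive definite, so $c(r)=\int_\T\cos(2\pi r\xi)\,d\sigma(\xi)$ for a positive measure $\sigma$ of mass $\rho\le1$. The square bracket equals $2\int\sin(2\pi lq\xi)\sin(2\pi\xi)\,d\sigma(\xi)$. With $z=m\|q\xi\|$ we have
\[
\Big|\frac1m\sum_{l=1}^{m-1}k_n(-l/m)\sin(2\pi lq\xi)\Big|\le Cn^{-\alpha}\min(z,z^{-s}).
\]
Indeed, for $z\le1$ each sine is at most $2\pi z$ in absolute value. For $z>1$, the terms with $1-l/m<1/z$ contribute $O(n^{-\alpha}z^{-s})$. For the other terms we sum by parts, using \eqref{kn} with $\delta=1/z$ and the bound $m/(2z)$ on partial sums of the sines. They contribute $O(n^{-\alpha}z^{\alpha-2})$, as required. Therefore
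\[
\sum_{n\le n_0}|M_n(N)|\le\frac Cq\int_\T\min(z,z^{-s})\,d\sigma(\xi)+CL^{-s}.
\]
Since $L/q\le m\le2L/q$, the integral of $\min(z,z^{-s})$ against $dL/L$ is bounded uniformly in $\xi$. So the first term has integral $O(1/q)$, which completes the proof.
\end{proof}

The restriction on $\alpha$ enters only through the sign of one constant.

\begin{lemma}\label{sign}
If $1<\alpha\le8/5$, then
\[
\Lambda:=\sum_{n\ge1}\int_{-1}^1k_n(u)\log\frac{n+u}{|u|}\,du>0 .
\]
\end{lemma}

\begin{proof}
The expression converges absolutely. Substituting $y=n+u$, we get
\[
\Lambda=\frac1{(\alpha-1)^2}-\frac1{(2-\alpha)^2}+\int_0^1y^{1-\alpha}\log\frac1{1-y}\,dy+\sum_{n\ge1}\int_0^1\frac{w(v)}{(n+v)^{\alpha}}\,dv,
\]
where $w(v)=-(1-v)\log v-v\log(1-v)\ge0$. For $\alpha\le3/2$ this is clearly positive.

Let $3/2\le\alpha\le8/5$. The first two terms together are at least $25/9-25/4>-3.48$. The third is at least its value at $\alpha=3/2$, which is $4-4\log2>1.22$. The function $w$ is symmetric about $1/2$ and has integral $3/2$. By Jensen's inequality and the trapezoid bound for convex functions, the fourth term is at least
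\[
\frac32\sum_{n\ge1}\Big(n+\frac12\Big)^{-8/5}\ge\frac32\Big(\int_{3/2}^\infty y^{-8/5}dy+\frac12\Big(\frac32\Big)^{-8/5}\Big)=3\Big(\frac23\Big)^{3/5}>2.34 .
\]
Hence $\Lambda>0.08$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gibbs}]
It suffices to prove \eqref{near} for ergodic $\mu$. Fix a small $\eta'>0$ and let $\kappa$ correspond to $\eta'$ in Lemma \ref{rigid}.

The mean $\bar g=\lim n^{-1}\sum_{r=1}^ng(r)$ exists. Indeed, $f(r)$ is a Riemann integrable function of $r\theta$, so $f(r)\cos(2\pi r\xi)$ has a mean for every $\xi$, and we may integrate against $\sigma$. Put
\[
B(L)=\sum_{n\ge1}\int_{-1}^1k_n(u)\int_{|u|}^{n+u}g(Ly)\,\frac{dy}y\,du ,
\]
where the inner integral is oriented. For all $y_0,y_1>0$,
\[
\int_{L_0}^{L_1}[g(Ly_1)-g(Ly_0)]\frac{dL}L=\int_{y_0}^{y_1}[g(L_1y)-g(L_0y)]\frac{dy}y .
\]
Hence $\int_{L_0}^{L_1}A(L)\,dL/L=B(L_1)-B(L_0)$. By dominated convergence, $B(L_1)\to\Lambda\bar g$ as $L_1\to\infty$. Thus
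\begin{equation}\label{key}
\Lambda\bar g\le B(L_0)+\int_{L_0}^\infty\max(A(L),0)\,\frac{dL}L .
\end{equation}
By Lemmas \ref{scales} and \ref{sign} we can fix $L_0$, independently of $\beta$, $W$ and $\mu$, so that the integral is smaller than $\Lambda\kappa/2$. Since $0\le g(L_0y)\le\min(1,(L_0y+1)^2\cE)$, dominated convergence shows that $B(L_0)<\Lambda\kappa/2$ whenever $\cE$ is below a fixed positive threshold.

The variational principle gives $e_{J,V}(\mu)-e_{J,V}(\mu_\theta)\le\beta^{-1}\log2+2\varepsilon$. By \eqref{coercive}, both $\cE$ and $|\rho-\theta|$ are as small as we wish if $\beta_0$ is large and $\varepsilon$ is small. We may therefore assume that
\[
\bar g<\kappa\qquad\text{and}\qquad\rho>\theta-\kappa .
\]

Let $F_n$ be the number of forbidden pairs in $[0,n)$. Then $\E F_n/n^2\to\bar g/2$. The function $\liminf F_n/n^2$ is shift invariant, so by ergodicity and Fatou's lemma it is almost surely smaller than $\kappa$. The density of particles is almost surely $\rho$. By Lemma \ref{rigid}(a), for infinitely many $n$ the configuration $x$ differs from some $x^{\psi_n}$ at no more than $\eta'n$ sites of $[0,n)$. Pass to a subsequence with $\psi_n\to\psi_*$.

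The limit $\hat x$ exists almost surely, by the ergodic theorem for the product of the shift and the rotation. Equidistribution now gives $|\hat x-e^{-2\pi\mathrm i\psi_*}m_0|\le\eta'$. For small $\eta'$, the phase $\psi(x)$ is therefore defined and $\|\psi(x)-\psi_*\|\le C\eta'$. Along our subsequence, the fraction in \eqref{near} is at most $(1+2C)\eta'+o(1)$. The full limit exists almost surely by the ergodic theorem, because $x_i^{\psi(x)}=x_0^{\psi(\tau^ix)}$. A small enough choice of $\eta'$ proves \eqref{near}.

The distribution of $\psi(x)$ under $\mu$ is invariant under rotation by $\theta$, so it is the Lebesgue measure. In almost every extremal component of $\mu$, the tail-measurable function $\psi(x)$ is almost surely constant and \eqref{near} holds. This proves the second claim.

Finally, suppose that an extremal Gibbs state has period $p$. The average of its $p$ translates is an invariant Gibbs state, so $\psi(x)$ is almost surely defined. By extremality it is constant. This contradicts $\psi(\tau^px)=\psi(x)+p\theta$.
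\end{proof}

Let us compare this with earlier positive-temperature results. Non-periodic Gibbs states in one dimension were obtained in \cite{EM}, and for pair interactions in \cite{EZ}. These proofs use the Israel--Bishop--Phelps theorem, which gives neither an explicit interaction nor a rate of decay. The freezing transitions of \cite{BL,CKQ} use potentials involving arbitrarily many sites. The models of \cite{EMZ,MT} use additional dimensions. In Theorem \ref{gibbs} the interaction is one-dimensional, explicit and summable, and it can be taken either non-frustrated or purely two-body. The frequency $\theta$ of the order does not move with the temperature or with the perturbation.

\section{Discussion}

At zero temperature, inverse-square decay is the exact threshold for the stability of the Hamiltonians of \cite{EKM}, whatever the arithmetic nature of $\theta$. It is also the threshold for replacing their many-body term by a chemical potential.

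At positive temperature our result is not complete. For $\alpha>2$ the interaction energy between two half-lines is bounded, so the Gibbs state is unique \cite[Chapter 8]{Geo} and Theorem \ref{gibbs} fails. The phase $\psi$ behaves like a plane rotator, which suggests that the theorem holds for all $\alpha<2$. We have not proved this. Inequality \eqref{key} is valid in that whole range, but $\Lambda\to-\infty$ as $\alpha\to2$, because the abrupt junctions between repeated blocks become too costly. A comparison state in which the phase is adjusted gradually seems to be needed.

\end{document}
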